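\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ca}{\mathcal{C}}

\begin{document}

\title[Tur\'an's inequality and the weight]{On Tur\'an's inequality: criteria in terms of the weight and Gasper's theorem beyond the Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gasper proved in 1972 that the Jacobi polynomials satisfy Tur\'an's inequality exactly when $\alpha\leq\beta$. The general criteria of Szwarc and his successors are conditions on the recurrence coefficients, which for most weights are not explicitly known. We give criteria in terms of the weight which need no symmetry and apply in every degree. If $-w'/w$ is operator monotone on $(-1,1)$, then Tur\'an's inequality on the whole interval reduces to the single point $x=-1$. For $w(x)=(1-x)^\alpha(1+x)^\beta\varphi(x)$, where $\beta\geq0$ and $\varphi$ is a finite or continuous product of factors $e^{sx}$ and $(x+c)^\gamma$ with $s,\gamma\geq0$ and $c>1$, the inequality holds if and only if $\alpha\leq\beta$. On the half-line, it holds for $x^\alpha e^{-V(x)}$ whenever $V'$ is a nonzero complete Bernstein function; the weights $x^\alpha\exp(-x^m)$ satisfy it for all $\alpha>-1$ if and only if $1\leq m\leq2$. We also treat deformations of the generalized Chebyshev weights.
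\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Chebyshev polynomials of the third kind, $V_n(\cos\theta)=\cos((n+\frac12)\theta)/\cos(\frac\theta2)$, take the value $1$ at $x=1$ and satisfy $V_n^2(x)-V_{n+1}(x)V_{n-1}(x)=2(1-x)\geq0$ on $[-1,1]$. Their mirror images, the polynomials of the fourth kind, behave differently. Normalized at $x=1$, they have modulus $1/(2n+1)$ at $x=-1$, so the same expression is negative there. This paper is about reading off such behavior from the weight.

Let $w$ be a weight on $I=(-1,1)$ or $I=(0,\infty)$, and let $(P_n(x))_{n\in\mathbb N_0}$ be its orthogonal polynomials, normalized by $P_n(1)=1$ or $P_n(0)=1$, respectively. We say that $w$ satisfies `Tur\'an's inequality' if
\[
\Delta_n(x):=P_n^2(x)-P_{n+1}(x)P_{n-1}(x)>0\qquad(n\in\mathbb N,\ x\in I).
\]
Tur\'an found the Legendre case \cite{Tu50}, and Szeg\H{o} treated further classical families, among them the Laguerre polynomials \cite{Sz48}. The Jacobi case was posed as a problem by Karlin and Szeg\H{o} \cite{KS61} and settled by Gasper \cite{Ga72}:

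\begin{theorem}\label{thm:gasper}
Let $\alpha,\beta>-1$. The weight $(1-x)^\alpha(1+x)^\beta$ satisfies Tur\'an's inequality if and only if $\alpha\leq\beta$.
\end{theorem}

Gasper's proof depends on the classical differential equation, as does the recent approach of Kounchev and Render to other classical families \cite{KR26}. General criteria were obtained by Askey \cite{As70}, Szwarc \cite{Sz98,Sz21}, Berg and Szwarc \cite{BS09}, Krasikov \cite{Kr11} and Kahler \cite{Ka26}. The last paper is our starting point. It recalls Nevai's call for general criteria \cite[Problem 2.1]{vA10}, and it points out how hard it is to transfer Gasper's argument to other classes.

All these criteria, including the nonsymmetric ones in \cite[Theorems 4 and 5]{Sz98} and \cite{Kr11}, assume inequalities between recurrence coefficients. Such hypotheses are difficult to verify when only the weight is given. Already for $(1-x)^\alpha(1+x)^\beta e^{sx}$, the coefficients are governed by the fifth Painlev\'e equation \cite{BCE10}. We know of no earlier result which derives Tur\'an's inequality in all degrees from a general condition on a nonsymmetric weight.

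We consider the weights
\begin{equation}\label{eq:weight}
w(x)=(1-x)^\alpha(1+x)^\beta\varphi(x)\qquad(\alpha,\beta>-1),
\end{equation}
where $\varphi>0$ belongs to one of the classes given by
\begin{align*}
\mathcal S:&\quad\frac{\varphi'(x)}{\varphi(x)}=\int_{[0,1)}\frac{\mathrm d\nu(t)}{1+tx},&
\mathcal L:&\quad\frac{\varphi'(x)}{\varphi(x)}=s-\int_{(-1,1)}\frac{x}{1+tx}\dd\nu(t).
\end{align*}
Here $\nu$ is any finite positive measure (possibly zero) and $s\in\mathbb R$. One has $\mathcal S\subseteq\mathcal L$. The class $\mathcal S$ is closed under products and contains $e^{sx}$ and $(x+c)^\gamma$ for $s,\gamma\geq0$ and $c>1$. By L\"owner's theorem, the weights \eqref{eq:weight} with $\alpha,\beta\geq0$ and $\varphi\in\mathcal L$ are those for which $-w'/w$ is operator monotone.

Our central result is that, for $\beta\geq0$, \emph{Theorem~\ref{thm:gasper} remains true after multiplication of the weight by any $\varphi\in\mathcal S$}. There is no smallness assumption on $\varphi$ and no restriction on the degree.

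In Section~\ref{sec:general}, we reduce Tur\'an's inequality to the point $x=-1$. In Section~\ref{sec:jacobi}, we decide the inequality at that point for $\varphi\in\mathcal S$. Section~\ref{sec:halfline} gives the corresponding extension of Szeg\H{o}'s theorem on Laguerre polynomials. Section~\ref{sec:gencheb} deals with deformations of the generalized Chebyshev weights studied in \cite{Ka26}. The examples in Section~\ref{sec:examples} show, in particular, that the assumption $\beta\geq0$ is sharp.

Several of our tools are known. Lemma~\ref{lma:ladder} is a form of the ladder relations \cite{CI97,LL25} and of Laguerre's method for semiclassical weights \cite{Ma95}. Sums over the zeros of $P_n$ were used for classical weights in \cite{Sk54,Ga72,KR26}. The recursions in Section~\ref{sec:jacobi} are the Szeg\H{o} and Schur recursions \cite{Si05}, written on the real line. The main new step is to evaluate these identities at the apparent singularities of the differential equation for $P_n$ (cf.\ \cite{Is00,Ma95}). For our weights these points are real and lie outside $\overline I$, where the relevant quantities can be estimated. An interpolation formula with positive coefficients then carries the estimates back to $I$.

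\section{A general criterion for Tur\'an's inequality}\label{sec:general}

Let $p_n$ denote the monic orthogonal polynomials and $h_n:=\int p_n^2w$, so that
\[
xp_n=p_{n+1}+b_np_n+d_np_{n-1},\qquad d_n=h_n/h_{n-1}.
\]
Fix $n\in\mathbb N$, write $p=p_n$ and $b=b_n$, and let $x_1<\dots<x_n$ be the zeros of $p$. Put
\[
F:=\frac{d_np_{n+1}p_{n-1}}{p^2},\qquad
R:=\frac{p_{n+1}-d_np_{n-1}}{p}=x-b-\sum_{k=1}^n\frac{2\omega_k}{x-x_k}.
\]
By interlacing, $\omega_k>0$. Define $\zeta_k$ by letting $\omega_k\zeta_k$ be the constant term in the Laurent expansion of $R$ at $x_k$. The recurrence relation gives
\begin{equation}\label{eq:F}
F=\frac{(x-b)^2-R^2}{4}=d_n+\sum_{k=1}^n\omega_k^2\left(\frac{\zeta_k}{x-x_k}-\frac1{(x-x_k)^2}\right),
\end{equation}
and hence
\begin{equation}\label{eq:Fprime}
F'(x)=\sum_{k=1}^n\omega_k^2\,\frac{2-\zeta_k(x-x_k)}{(x-x_k)^3}.
\end{equation}
If $e$ is the point of normalization, then $F(e)>0$ and $\Delta_n=P_n^2\,(1-F/F(e))$. Since $\Delta_n(x_k)>0$, the convention $F(x_k)=-\infty$ makes $\Delta_n(x)>0$ equivalent to $F(x)<F(e)$ for all $x$. All these quantities depend continuously on finitely many moments of $w$.

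\begin{lemma}\label{lma:half}
Let $e\in(x_n,\infty]$. If $F'>0$ on $(x_n,e)$ and $R(e)\geq0$, then $F<F(e)$ on $[b,e)$. Likewise, if $e<x_1$, $F'<0$ on $(e,x_1)$ and $R(e)\leq0$, then $F<F(e)$ on $(e,b]$.
\end{lemma}

\begin{proof}
By reflection, it suffices to prove the first assertion, and only $b\leq x\leq x_n$ needs attention. Since $R(x_n+)=-\infty$, the function $R$ has a zero $x^*\in(x_n,e]$. By \eqref{eq:F}, $4F(x)\leq(x-b)^2<(x^*-b)^2=4F(x^*)\leq4F(e)$.
\end{proof}

Our first main result is a maximum principle for $F$.

\begin{theorem}\label{thm:max}
Let $w$ be as in \eqref{eq:weight}, and assume one of the following:
\begin{enumerate}[(a)]
\item $\varphi\in\mathcal L$ and $\alpha,\beta\geq0$;
\item $\varphi\in\mathcal S$ and $\beta\geq0$;
\item $\varphi\equiv1$.
\end{enumerate}
Then, for every $n\in\mathbb N$, one has $F<\max\{F(-1),F(1)\}$ on $(-1,1)$. Consequently, $\Delta_n>0$ on $(-1,1)$ if and only if $\Delta_n(-1)\geq0$.
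\end{theorem}

In case (c), one has $|P_n(-1)/P_{n-1}(-1)|=(n+\beta)/(n+\alpha)$, so Theorem~\ref{thm:max} contains Theorem~\ref{thm:gasper}.

We prepare the proof for both intervals at once. Call a weight `elementary' if
\[
w(x)=w_0(x)\prod_{j=1}^J|x-z_j|^{\gamma_j}
\]
with $\gamma_j>0$ and distinct $z_j\in\mathbb R\setminus\overline I$. For $I=(-1,1)$, we take $w_0=(1-x)^\alpha(1+x)^\beta$ and set $\sigma:=1-x^2$, $\chi:=1$. For $I=(0,\infty)$, we take $w_0=x^\alpha e^{-Nx}$ with $N>0$ and set $\sigma:=x$, $\chi:=0$. Then
\begin{equation}\label{eq:g}
g:=-\frac{\sigma w'}{w}=(\text{polynomial of degree}\leq1)+\sum_{j=1}^J\frac{\gamma_j\sigma(z_j)}{z_j-x}.
\end{equation}
We write $f[x,y]:=(f(x)-f(y))/(x-y)$, and $\Ca[\psi](z):=\int_I\psi(y)(z-y)^{-1}\dd y$ for real $z\notin\overline I$. Clearly,
\begin{equation}\label{eq:cauchy}
\Ca[f\psi](z)=f(z)\,\Ca[\psi](z)-\int f[z,y]\psi(y)\dd y.
\end{equation}
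Let $\rho:=p^2w/h_n$, which is a probability density with mean $b$. Let $q:=\Ca[pw]/h_n$ and $G:=\Ca[\rho]$. By \eqref{eq:cauchy}, $G=pq$. Finally, put
\[
A(x):=(2n+1)\chi+\int g[x,y]\rho(y)\dd y,\qquad
E(x):=\int\bigl(g[x,y]R(y)-\sigma[x,y]\bigr)\rho(y)\dd y.
\]
These are rational functions whose finite poles are simple and lie among the $z_j$.

\begin{lemma}\label{lma:ladder}
For an elementary weight, one has
\begin{align}
2\sigma\frac{p'}{p}-g&=E-AR,\label{eq:ladder}\\
\sigma\left(\frac{q'}{q}-\frac{p'}{p}\right)+g&=\frac AG\qquad\text{outside }\overline I,\label{eq:wronski}\\
\zeta_k&=\frac{E(x_k)-\sigma'(x_k)}{\sigma(x_k)}+\frac{A'(x_k)}{A(x_k)}.\label{eq:zeta}
\end{align}
Equation \eqref{eq:wronski} also holds for $n=0$.
\end{lemma}

\begin{proof}
Let $r:=Rp$. The Christoffel--Darboux formula gives
\[
K(x,y):=\sum_{k<n}\frac{p_k(x)p_k(y)}{h_k}+\frac{p(x)p(y)}{2h_n}=\frac{r(x)p(y)-p(x)r(y)}{2h_n(x-y)}.
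\]
Integration by parts yields $\int\sigma(p'p_k+pp_k')w=\int(g-\sigma')pp_kw$. Use this to expand $\sigma p'$ in the $p_k$. The result is that $\sigma p'-\int K(\cdot,y)(gpw)(y)\dd y$ equals
\[
-np_{n+1}+bp+(n+1)d_np_{n-1}=\tfrac12\bigl((x+b)p-(2n+1)r\bigr)
\]
on the interval, and $-p/2$ on the half-line. Since $2\int K(\cdot,y)(pw)(y)\dd y=p$, we also have
\[
2\int K(x,y)(gpw)(y)\dd y=g(x)p(x)-r(x)\int g[x,y]\rho(y)\dd y+p(x)\int g[x,y](R\rho)(y)\dd y.
\]
Together, these give \eqref{eq:ladder}.

Next, apply $\Ca$ to $(\sigma\rho)'=2\sigma p'pw/h_n+(\sigma'-g)\rho$. By \eqref{eq:cauchy} and $\Ca[(\sigma\rho)']=(\Ca[\sigma\rho])'$,
\[
(\sigma G)'+\chi=2\sigma p'q+2n\chi+(\sigma'-g)G+2\chi+\int g[z,y]\rho(y)\dd y.
\]
Thus $\sigma(pq'-p'q)+gpq=A$, which is \eqref{eq:wronski}.

Write $q=pv-\tilde p$, where $v:=\Ca[w]/h_n$ and $\tilde p$ is a polynomial. Then
\[
A=(\sigma v'+gv)p^2+\sigma(p'\tilde p-p\tilde p')-gp\tilde p.
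\]
By the case $n=0$ of \eqref{eq:wronski}, $\sigma v'+gv$ is rational without poles in $I$. We may therefore evaluate this identity and its derivative at $x_k$. This gives $A=\sigma p'\tilde p$ and $A'=(\sigma'p'+\sigma p''-gp')\tilde p$ there. The residues in \eqref{eq:ladder} show that $\omega:=\sigma/A$ takes the value $\omega_k$ at $x_k$. Hence $p''/p'=g/\sigma-\omega'/\omega$ at $x_k$. The constant term of $R=(E+g)/A-2\omega p'/p$ at $x_k$ is therefore
\[
\frac{E+g}{A}-2\omega'-\omega\frac{p''}{p'}=\frac EA-\omega'.
\]
Division by $\omega_k$ gives \eqref{eq:zeta}.
\end{proof}

Call an elementary weight on $(-1,1)$ `admissible' if $\alpha>0$ whenever some $z_j>1$, and $\beta>0$ whenever some $z_j<-1$. Call an elementary weight $x^\alpha e^{-V}$ on $(0,\infty)$ admissible if $V'\geq0$. The next lemma is the key step.

\begin{lemma}\label{lma:bounds}
For an admissible weight, $A>0$ on $\overline I$. Moreover, on $I$ one has
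\begin{align*}
|E-x|&\leq1,& -\frac1{1-x}&\leq\frac{A'}A\leq\frac1{1+x}&&\text{if }I=(-1,1),\\
-1\leq E&\leq0,& 0&\leq\frac{A'}A\leq\frac1x&&\text{if }I=(0,\infty).
\end{align*}
\end{lemma}

\begin{proof}
On the interval, put $N:=2n+1+\alpha+\beta+\sum\gamma_j$. In both cases, \eqref{eq:g} gives
\begin{equation}\label{eq:A}
A(x)=N+\sum_{j=1}^J\frac{\gamma_j\sigma(z_j)G(z_j)}{z_j-x}.
\end{equation}
On $\overline I$, each summand is a negative multiple of $1/|x-z_j|$. So $A$ is concave there, and it is nondecreasing if all $z_j$ lie to the left of $I$. It thus suffices to check positivity at the finite endpoints.

On the half-line, $A(0)=\int V'\rho>0$. On the interval, suppose first that $\alpha>0$. As $z\downarrow1$, $G(z)$ has a finite limit and $\sigma(z)G'(z)\to0$ by dominated convergence. Hence \eqref{eq:wronski} gives $A(1)=2\alpha G(1)>0$. If no $z_j$ exceeds $1$, then $g[1,y]=\alpha+\beta+\sum\gamma_j(1+y)/(y-z_j)$, so
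\begin{equation}\label{eq:Aone}
A(1)\geq2n+1+\alpha+\beta>2n-1.
\end{equation}
The endpoint $-1$ is symmetric.

Let $z_j$ lie to the left of $I$. Then $A(z_j+)=-\infty$ and $A(z_j-)=+\infty$. So $A$ changes sign from $-$ to $+$ between $z_j$ and the next pole or endpoint to its right. The mirror statement holds to the right of $I$. This accounts for all $J$ zeros $\lambda_1,\dots,\lambda_J$ of $A$. They are therefore simple and lie outside $\overline I$, and
\[
\theta_0(x):=\frac{A(x)}N>0,\qquad\theta_j(x):=\frac{A(x)}{A'(\lambda_j)(x-\lambda_j)}>0\qquad(x\in\overline I).
\]
Let $f$ be rational and bounded at $\infty$, with no poles other than simple ones at the $z_j$. The partial fraction expansion of $f/A$ reads
\begin{equation}\label{eq:average}
f(x)=\theta_0(x)f(\infty)+\sum_{j=1}^J\theta_j(x)f(\lambda_j).
\end{equation}
The choice $f=1$ shows that this is a convex combination for $x\in\overline I$. Differentiating the expansion of $1/A$ gives $A'/A=\sum_{j\geq1}\theta_j/(x-\lambda_j)$, and the bounds for $A'/A$ follow.

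At a zero $\lambda$ of $A$, the sum of \eqref{eq:ladder} and \eqref{eq:wronski} becomes
\begin{equation}\label{eq:Elambda}
E(\lambda)=\sigma(\lambda)\frac{G'(\lambda)}{G(\lambda)}.
\end{equation}
The quotient $G'(\lambda)/G(\lambda)$ is the mean of $1/(y-\lambda)$ with respect to $\rho(y)|y-\lambda|^{-1}\dd y$. So it equals $1/(y_0-\lambda)$ for some $y_0\in I$.

On the interval, this gives $E(\lambda)-\lambda=(1-\lambda y_0)/(y_0-\lambda)\in(-1,1)$. Also, $E-x\to b\in(-1,1)$ at $\infty$, because $\int R\rho=0$. Now apply \eqref{eq:average} to $f=E-x$. On the half-line, $E(\lambda)=\lambda/(y_0-\lambda)\in(-1,0)$ and $E(\infty)=-1$, and we take $f=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
First let $w$ be admissible. By \eqref{eq:ladder}, we have $A(1)R(1)=E(1)+2\alpha$ and $A(-1)R(-1)=E(-1)-2\beta$. Hence \eqref{eq:zeta} and Lemma~\ref{lma:bounds} yield
\begin{equation}\label{eq:closed1}
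-\frac2{1+x_k}\leq\zeta_k\leq\frac2{1-x_k},\qquad R(1)\geq0\ \text{ if }\alpha\geq0,\qquad R(-1)\leq0\ \text{ if }\beta\geq0.
\end{equation}
If $\alpha<0$, then no $z_j$ exceeds $1$. So $A'\geq0$ on $I$, and with \eqref{eq:Aone} we get
\begin{equation}\label{eq:closed2}
\zeta_k\geq\frac{3x_k-1}{1-x_k^2},\qquad R(1)\geq-\frac2{2n-1}.
\end{equation}

These inequalities are preserved under convergence of moments. Every weight in the theorem is such a limit of admissible weights, as we now check. Approximate $\nu$ weakly by finitely supported measures on the same interval without mass at $0$, and normalize by $\varphi(0)=1$. The approximants of $\varphi$ converge pointwise. They are log-concave with bounded slope at $0$, hence uniformly bounded, so the moments converge. An atom of mass $c$ at $t$ contributes $(1+tx)^{c/t}$ in the class $\mathcal S$, and $e^{-cx/t}(1+tx)^{c/t^2}$ in the class $\mathcal L$. In further limits, replace a remaining factor $e^{s'x}$ by $(1+s'x/L)^L$ with $L\to\infty$, and slightly increase $\alpha$ or $\beta$ if it vanishes. Thus \eqref{eq:closed1} holds in all three cases, and so does \eqref{eq:closed2} if $\alpha<0$.

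We claim that $F<F(1)$ on $[b,1)$. By \eqref{eq:Fprime} and \eqref{eq:closed1}, $F'>0$ on $(x_n,1)$. For $\alpha\geq0$, the claim follows from Lemma~\ref{lma:half}.

Let $\alpha<0$. By \eqref{eq:F},
\[
F(1)-F(x)=(1-x)\sum_{k=1}^n\frac{\omega_k^2\,\ell_k(x)}{(x-x_k)^2(1-x_k)^2},
\]
where $\ell_k(x):=1-x_k+(x-x_k)(1-\zeta_k(1-x_k))$. Since $\ell_k(x_k)>0$ and $\ell_k(1)\geq0$, we have $\ell_k>0$ on $[x_k,1)$. By \eqref{eq:closed2}, the slope of $\ell_k$ is at most $2(1-x_k)/(1+x_k)$, so $\ell_k(x)>0$ also for $0\leq x<x_k$. Hence $F<F(1)$ on $[0,1)$. If $b\leq x<0$ and $n\geq2$, then either $R(1)\geq0$ and Lemma~\ref{lma:half} applies, or $|R(1)|<1$ and
\[
4F(x)\leq b^2<(1-b)^2-R(1)^2=4F(1).
\]
For $n=1$, only $b\leq x<x_1$ remains. There $F=v(x-b-v)<0$, where $v=d_1/(x-x_1)<0$. This proves the claim.

The reflected argument gives $F<F(-1)$ on $(-1,b]$. Note that $\beta<0$ occurs only in case (c), which is invariant under reflection.
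\end{proof}

\section{Application to deformed Jacobi weights}\label{sec:jacobi}

We now come to the announced extension of Gasper's theorem, which is our second main result.

\begin{theorem}\label{thm:jacobi}
Let $\alpha>-1$, $\beta\geq0$ and $\varphi\in\mathcal S$. Then $(1-x)^\alpha(1+x)^\beta\varphi(x)$ satisfies Tur\'an's inequality if and only if $\alpha\leq\beta$.
\end{theorem}

By Theorem~\ref{thm:max}, the issue is the sign of $\Delta_n(-1)$. In the following preparations, $w=w_0\varphi$ is elementary, all $z_j$ are less than $-1$, and $\beta>\max\{\alpha,0\}$.

Let $p_n^\pm$ and $u_n$ be the monic orthogonal polynomials for $(1\pm x)w$ and $(1-x^2)w$, with squared norms $h_n^\pm$ and $h_n^u$. For $n\in\mathbb N$, put
\[
\kappa_{2n-1}:=h_{n-1}^+/h_{n-1}^-,\qquad\kappa_{2n}:=h_{n-1}^u/h_n.
\]
Then
\begin{equation}\label{eq:four}
\begin{aligned}
(1+\kappa_{2n-1})\,p_n&=\kappa_{2n-1}(x-1)p_{n-1}^-+(x+1)p_{n-1}^+,\\
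(1+\kappa_{2n-1})\,u_{n-1}&=\kappa_{2n-1}\,p_{n-1}^-+p_{n-1}^+,\\
(1+\kappa_{2n})\,p_n^\mp&=\kappa_{2n}\,p_n+(x\pm1)u_{n-1}.
\end{aligned}
\end{equation}
Indeed, the leading coefficients agree. Each right-hand side satisfies all but the highest of the required orthogonality conditions termwise, and the highest one by the definition of $\kappa_k$.

For $z<-1$, put
\[
\hat p_n:=\Ca[p_nw],\qquad\hat p_n^\pm:=\frac{\Ca[(1\pm y)p_n^\pm w]}{1\pm z},\qquad\hat u_n:=\frac{\Ca[(1-y^2)u_nw]}{1-z^2}.
\]
These functions satisfy \eqref{eq:four} as well. To see this, multiply the three lines by $w$, $(1-x^2)w$ and $(1\mp x)w$, respectively, and use \eqref{eq:cauchy}. The correction terms vanish by orthogonality, except in the second line for $n=1$, where they add up to $h_0^+-\kappa_1h_0^-=0$.

With $\xi:=\sqrt{(z+1)/(z-1)}\in(0,1)$, define
\[
X_{2n-1}:=\frac{p_{n-1}^-}{\xi p_{n-1}^+},\quad X_{2n}:=\frac{p_n}{(z-1)\xi u_{n-1}},\quad
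Y_{2n-1}:=-\frac{\xi\hat p_{n-1}^+}{\hat p_{n-1}^-},\quad Y_{2n}:=-\frac{(z-1)\xi\hat u_{n-1}}{\hat p_n},
\]
and $\Theta_k:=X_kY_k$. To the left of $I$, a monic orthogonal polynomial of degree $m$ has the sign $(-1)^m$, and its transform has the opposite sign because $G=pq<0$. Hence all $X_k$ and $Y_k$ are positive. From \eqref{eq:four} we obtain
\begin{equation}\label{eq:schur}
X_1=\frac1\xi,\qquad X_{k+1}=\Phi(\kappa_kX_k),\qquad Y_k=\kappa_k\Phi(Y_{k+1}),\qquad\Phi(X):=\frac{X+\xi}{1+\xi X}.
\end{equation}
The map $\Phi$ is increasing, fixes $1$ and sends $(0,\infty)$ to $(\xi,1/\xi)$. In the variable $\log X$, it is a contraction with constant $(1-\xi)/(1+\xi)$.

\begin{lemma}\label{lma:freud}
Let $(l_k,m_k):=(n+\alpha,n+\beta)$ for $k=2n-1$, and $(l_k,m_k):=(n,n+\alpha+\beta+1)$ for $k=2n$. Then
\begin{equation}\label{eq:freud}
l_k\kappa_k-m_k=\sum_{j=1}^J\gamma_j\,\frac{\Theta_k(z_j)-\kappa_k}{1+\Theta_k(z_j)}.
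\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $\Pi$, put $Z:=-\Ca[\sigma\Pi w]$. Integration by parts gives
\[
\sum_j\gamma_jZ(z_j)=\int\sigma\Pi w_0\varphi'=-\int(\sigma\Pi w_0)'\varphi.
\]
For $k=2n-1$, take $\Pi=p^+p^-$, with both factors of degree $n-1$. Then
\[
\frac{(\sigma\Pi w_0)'}{w_0}=\bigl[(1-x)(p^-)'-(\alpha+1)p^-\bigr](1+x)p^++\bigl[(1+x)(p^+)'+(\beta+1)p^+\bigr](1-x)p^-,
\]
so $\sum\gamma_jZ(z_j)=l_kh^+-m_kh^-$. Applying \eqref{eq:cauchy} with $f=(1\pm y)p^\pm$, we find
\[
Z=h^--\sigma p^+\hat p^-=-h^+-\sigma p^-\hat p^+.
\]
Thus $\Theta_k=(h^++Z)/(h^--Z)$, that is, $Z/h^-=(\Theta_k-\kappa_k)/(1+\Theta_k)$.

For $k=2n$, take $\Pi=p_nu$ with $u=u_{n-1}$. Then
\[
\frac{(\sigma\Pi w_0)'}{w_0}=p_n'\sigma u+p_n\bigl[\sigma u'+(\beta-\alpha-(\alpha+\beta+2)x)u\bigr],
\]
so $\sum\gamma_jZ(z_j)=m_kh_n-l_kh^u_{n-1}$. Now $Z=h^u_{n-1}-\sigma p_n\hat u=-h_n-\sigma u\hat p_n$, which gives $-Z/h_n=(\Theta_k-\kappa_k)/(1+\Theta_k)$.
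\end{proof}

\begin{lemma}\label{lma:kappa}
For every $k\in\mathbb N$, one has $\kappa_k\geq1$, and $\Theta_k$ is nondecreasing on $(-\infty,-1)$.
\end{lemma}

\begin{proof}
Suppose first that all $\kappa_k\geq1$. The number $\xi$ decreases with $z$, and $\Phi(X)$ is nonincreasing in $\xi$ for $X\geq1$. So both recursions in \eqref{eq:schur} preserve the class of nondecreasing functions of $z$ with values in $[1,\infty)$. This class contains $X_1$, and hence every $X_k$. The sequence $\log(Y_k/\kappa_k)$ is bounded. By the contraction property, $Y_k$ is therefore the limit, as $L\to\infty$, of the backward iterates started with $\kappa_L$ in place of $Y_L$. So $Y_k$ is in the class, too. Consequently, $\Theta_k$ is nondecreasing and $\Theta_k=\kappa_kX_k\Phi(Y_{k+1})\geq\kappa_k$. Now \eqref{eq:freud} improves our assumption to
\begin{equation}\label{eq:strict}
\kappa_k\geq m_k/l_k>1\qquad(k\in\mathbb N).
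\end{equation}

To remove the assumption, replace each $\gamma_j$ by $\tau\gamma_j$, and let $T$ be the set of $\tau\in[0,1]$ for which all $\kappa_k\geq1$. This set is closed and contains $0$. By \eqref{eq:freud}, $\kappa_k$ lies between $m_k/(l_k+\sum\gamma_j)$ and $(m_k+\sum\gamma_j)/l_k$. Hence $\log\kappa_k=O(1/k)$, uniformly in $\tau$. By \eqref{eq:schur} and the contraction property, the same holds for $\log X_k(z_j)$ and $\log Y_k(z_j)$. So the right-hand side of \eqref{eq:freud} is $O(1/k)$, whereas
\[
m_k-l_k\geq\min\{\beta-\alpha,\ \alpha+\beta+1\}>0.
\]
Thus there is a $k_0$ such that $\kappa_k>1$ for all $k\geq k_0$ and all $\tau\in[0,1]$. For the finitely many $k<k_0$, \eqref{eq:strict} and continuity give $\kappa_k>1$ near any point of $T$. So $T$ is open in $[0,1]$, and $T=[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
Let $\alpha\leq\beta$. By Theorem~\ref{thm:max} and the approximation in its proof, it suffices to show $\Delta_n(-1)\geq0$ for the elementary weights considered above.

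Christoffel's formula gives $h_{n-1}^\pm=h_{n-1}|p_n(\mp1)/p_{n-1}(\mp1)|$, so $\kappa_{2n-1}=|P_n(-1)/P_{n-1}(-1)|$. We must therefore show that $t_n:=(\kappa_{2n-1}-1)/(\kappa_{2n-1}+1)$ is nonincreasing. By \eqref{eq:four}, $p_n-xu_{n-1}=-t_nx^{n-1}+\cdots$. So $t_n$ is the sum of the zeros of $p_n$ minus the sum of the zeros of $u_{n-1}$. Hence
\[
t_n-t_{n+1}=b_{n-1}^u-b_n,
\]
where $b_{n-1}^u$ is the diagonal recurrence coefficient for $(1-x^2)w$.

Let $A_1,G_1$ belong to $w$ and the degree $n$, and let $A_2,G_2$ belong to $(1-x^2)w$ and the degree $n-1$. The constant $N$ in \eqref{eq:A} is the same for both. Subtracting the two instances of \eqref{eq:wronski} and using Lemma~\ref{lma:kappa}, we get
\begin{equation}\label{eq:compare}
\frac{A_2}{|G_2|}-\frac{A_1}{|G_1|}=(z^2-1)\frac{\Theta_{2n}'}{\Theta_{2n}}\geq0\qquad(z<-1).
\end{equation}
In particular, $A_2(\lambda_j)\geq0$ at the zeros $\lambda_j<-1$ of $A_1$. Since $A_1'(\lambda_j)>0$, it follows that
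\[
\frac{A_2(z)}{A_1(z)}=1+\sum_j\frac{A_2(\lambda_j)}{A_1'(\lambda_j)(z-\lambda_j)}\leq1
\]
near $-\infty$. There $A_1$ and $A_2$ are positive, so \eqref{eq:compare} gives $|G_2|\leq|G_1|$. But
\[
|G_1|-|G_2|=(b_{n-1}^u-b_n)z^{-2}+O(|z|^{-3}),
\]
and thus $b_{n-1}^u\geq b_n$, as required.

Conversely, assume Tur\'an's inequality. The function $\varphi$ is bounded, and $(1+x)\varphi'/\varphi\to0$ as $x\downarrow-1$. So $c_\varepsilon(1+x)^\varepsilon\leq\varphi\leq C$ with $c_\varepsilon>0$, for every $\varepsilon>0$. The kernel $K_n(x):=\sum_{k\leq n}p_k^2(x)/h_k$ decreases when the weight increases. For Jacobi weights, $K_n(1)\asymp n^{2\alpha+2}$ and $K_n(-1)\asymp n^{2\beta+2}$ \cite[Section 4.5]{Sz75}. For $w$, we conclude that
\[
K_n(1)\asymp n^{2\alpha+2},\qquad cn^{2\beta+2}\leq K_n(-1)\leq C_\varepsilon n^{2\beta+2\varepsilon+2}.
\]
The sequence $|P_n(-1)|$ is log-concave and starts with $1$. If it ever dropped below $1$, it would decay geometrically and $K_n(-1)$ would be bounded. Hence $|P_n(-1)|\geq1$ for all $n$. This gives $K_n(-1)\geq K_n(1)$, and so $\alpha\leq\beta$.
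\end{proof}

\section{Weights on the half-line}\label{sec:halfline}

A `complete Bernstein function' is a function of the form
\[
s_0+s_1x+\int_{(0,\infty)}\frac{x}{x+t}\dd\nu(t),
\]
where $s_0,s_1\geq0$ and $\nu$ is a positive measure with $\int(1+t)^{-1}\dd\nu(t)<\infty$. The Laguerre polynomials correspond to $V'\equiv1$ in our third main result.

\begin{theorem}\label{thm:halfline}
Let $\alpha>-1$, and let $V'$ be a nonzero complete Bernstein function. Then $w(x)=x^\alpha e^{-V(x)}$ satisfies Tur\'an's inequality on $(0,\infty)$.
\end{theorem}

The function $V'$ is a pointwise limit of finite sums $s_0+\sum\nu_jx/(x+t_j)$ with $\nu_j,t_j>0$. These give admissible weights, with $z_j=-t_j$ and $\gamma_j=\nu_jt_j$. If $V(0)=0$, the bound $V(x)\geq V'(1)(x-1)$ holds for each of them, so the moments converge. Non-strict inequalities therefore need only be proved for these weights.

Write $-xP_n=a_nP_{n+1}-(a_n+c_n)P_n+c_nP_{n-1}$. Then $a_n,c_n>0$ for $n\in\mathbb N$, and
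\[
b_n=a_n+c_n,\qquad R(0)=c_n-a_n,\qquad F(0)=a_nc_n,\qquad F(\infty)=d_n=a_{n-1}c_n.
\]
A star refers to the weight $xw$. We use the standard relations for kernel polynomials \cite[Chapter I]{Ch78}:
\begin{equation}\label{eq:kernel}
\begin{gathered}
xp_n^*=p_{n+1}+a_np_n,\qquad p_n=p_n^*+c_np_{n-1}^*,\qquad h_n=c_nh_{n-1}^*,\\
b_{n-1}^*=a_{n-1}+c_n,\qquad a_{n-1}^*c_n^*=a_nc_n.
\end{gathered}
\end{equation}

\begin{lemma}\label{lma:birth}
Under the assumptions of Theorem~\ref{thm:halfline}, $a_n\geq a_{n-1}$ for all $n\in\mathbb N$.
\end{lemma}

\begin{proof}
We may assume that $V'$ is a finite sum as above, and we must show $b_n\geq b_{n-1}^*$. Let $\rho_1,q_1,G_1,A_1$ belong to $w$ and the degree $n$, and let $\rho_2,q_2,G_2,A_2$ belong to $xw$ and the degree $n-1$. Let $z<0$ and $\hat p_k:=\Ca[p_kw]$. By \eqref{eq:kernel},
\[
T_1:=\frac{p_n}{p_{n-1}^*}=\frac{p_n^*}{p_{n-1}^*}+c_n,\qquad T_2:=\frac{q_2}{q_1}=z-a_n-\frac{\hat p_{n+1}}{\hat p_n}.
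\]
Both functions are negative, and $T_i'\geq1$. For $T_1$, this is the Christoffel--Darboux formula. For $T_2$, the recurrence relation and Bessel's inequality give
\[
\frac{\hat p_{n+1}'\hat p_n-\hat p_n'\hat p_{n+1}}{h_n}=\sum_{k\leq n}\frac{\hat p_k^2}{h_k}-\int\frac{w(y)\dd y}{(z-y)^2}\leq0.
\]
Evaluating $\Ca[yp_np_{n-1}^*w]$ in two ways by \eqref{eq:cauchy}, we also find
\[
G_1T_2=G_2T_1=p_nq_2=1+zp_{n-1}^*\hat p_n/h_{n-1}^*<1.
\]
Subtracting the two instances of \eqref{eq:wronski} therefore yields
\begin{equation}\label{eq:D}
D:=\frac{A_1}{|G_1|}-\frac{A_2}{|G_2|}=\frac{zT_1'}{T_1}+\frac{zT_2'}{T_2}-1\geq|zG_1|+|zG_2|-1.
\end{equation}

Put $\bar\rho:=(\rho_1+\rho_2)/2$ and $\bar A:=(A_1+A_2)/2=\int g[\cdot,y]\bar\rho(y)\dd y$. As in the proof of Lemma~\ref{lma:bounds},
\[
\frac1{\bar A(x)}=\frac1N+\sum_j\frac{r_j}{x-\lambda_j},\qquad\lambda_j<0,\quad r_j>0.
\]
Let $H$ be the harmonic mean of $|G_1|$ and $|G_2|$. At $\lambda_j$ we have $A_2=-A_1$, and hence $A_1-A_2=HD$. Thus
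\[
\frac{A_1-A_2}{\bar A}=\sum_j\frac{r_j(HD)(\lambda_j)}{z-\lambda_j}.
\]
Let $z\to-\infty$ in \eqref{eq:D}. Here $1/|G_1|=|z|+b_n+o(1)$ and $1/|G_2|=|z|+b_{n-1}^*+o(1)$, so we obtain
\[
b_n-b_{n-1}^*\geq\frac1N+\sum_jr_j(HD)(\lambda_j).
\]

As $|z|$ grows from $0$ to $\infty$, the functions $|zG_1|$, $|zG_2|$ and $|z|H$ increase from $0$ to $1$. So $\psi:=|G_1|+|G_2|-1/|z|$ changes sign exactly once, from $-$ to $+$. Let $\eta\in(0,1)$ be the value of $|z|H$ at that point. By \eqref{eq:D}, $HD\geq|z|H\psi\geq\eta\psi$. It follows that
\[
b_n-b_{n-1}^*\geq\eta\Bigl(\frac1N+\sum_jr_j\psi(\lambda_j)\Bigr)=\eta\Bigl(2\int\frac{\bar\rho}{\bar A}-\frac1{\bar A(0)}\Bigr).
\]

Finally, $g[x,y]\leq V'(x)+V'(y)$ for $x,y>0$. By linearity, it suffices to check this for constant $V'$, where it is clear, and for $V'=x/(x+t)$, where $g[x,y]=1-(1-V'(x))(1-V'(y))$. Hence $\int\bar A\bar\rho\leq2\int V'\bar\rho=2\bar A(0)$. Jensen's inequality now gives $2\int\bar\rho/\bar A\geq1/\bar A(0)$.
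\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:halfline}]
By \eqref{eq:zeta}, Lemma~\ref{lma:bounds} and approximation, $-2/x_k\leq\zeta_k\leq0$. So $F'<0$ on $(0,x_1)$ and $F'>0$ on $(x_n,\infty)$. Lemmas~\ref{lma:half} and~\ref{lma:birth} give $F<F(\infty)\leq F(0)$ on $[b,\infty)$. If $R(0)\leq0$, then Lemma~\ref{lma:half} also gives $F<F(0)$ on $(0,b]$. For admissible weights, $A(0)R(0)=E(0)-\alpha\leq-\alpha$ by \eqref{eq:ladder}. Hence the theorem is proved for $\alpha\geq0$, and in particular for $xw$.

It remains to treat $c_n>a_n$ and $0<x\leq b$. By \eqref{eq:kernel},
\[
p^2\,(F(0)-F)=c_nx\bigl[(p_n^*)^2+(b-x)p_n^*p_{n-1}^*+a_nc_n(p_{n-1}^*)^2\bigr].
\]
With $X:=P_n^*(x)$ and $Y:=P_{n-1}^*(x)$, the determinant $\Delta_n(x)$ is thus a positive multiple of
\[
Q:=a_{n-1}^*X^2-(b-x)XY+c_n^*Y^2.
\]
If $XY\leq0$, then $Q>0$, because $X$ and $Y$ do not both vanish.

Let $XY>0$. We have $c_n-a_{n-1}^*=p_n(0)/p_{n-1}^*(0)<0$. Together with $a_{n-1}^*c_n^*=a_nc_n$, this gives $c_n^*<a_n<c_n<a_{n-1}^*$ and $a_{n-1}^*+c_n^*>b$. Therefore
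\[
Q>(a_{n-1}^*X-c_n^*Y)(X-Y)+xXY.
\]
The right-hand side is positive if $X/Y\geq1$. If $X/Y<1$, then by Lemma~\ref{lma:birth} it is at least
\[
(a_n^*X-c_n^*Y)(X-Y)+xXY=a_n^*\Delta_n^*(x)>0.\qedhere
\]
\end{proof}

\section{Generalized Chebyshev weights}\label{sec:gencheb}

Kahler showed that $|x|^{2\beta+1}(1-x^2)^\alpha$ with $\alpha,\beta>-1$ satisfies Tur\'an's inequality exactly when $\beta\leq0$ \cite[Theorem 3.1]{Ka26}. For $\alpha\geq0$, the sufficiency extends as follows.

\begin{theorem}\label{thm:gencheb}
Let $\alpha\geq0$ and $-1<\beta\leq0$, and let $\varphi\in\mathcal L$ be even. Then $|x|^{2\beta+1}(1-x^2)^\alpha\varphi(x)$ satisfies Tur\'an's inequality.
\end{theorem}

\begin{proof}
Put $\gamma:=2\beta+1$. We first show that
\begin{equation}\label{eq:closed3}
x_k\zeta_k\leq\frac{1+3x_k^2}{1-x_k^2},\qquad R(1)\geq0.
\end{equation}
By approximation with symmetric measures $\nu$, we may assume that $\alpha>0$ and that $\varphi$ is a finite product of factors $(z_j^2-x^2)^{\gamma_j}$.

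The factor $|x|^\gamma$ adds $\gamma x-\gamma/x$ to $g$. For $\gamma>0$, the proof of Lemma~\ref{lma:ladder} remains valid, with \eqref{eq:zeta} restricted to $x_k\neq0$. By parity and orthogonality, $\int\rho/y=0$ and $\int R\rho/y=(-1)^n$. So the new terms add $\gamma$ to the constant $N$ in \eqref{eq:A}, and they add $(-1)^n\gamma/x$ to $E$. In this form, the identities extend to $\gamma>-1$ by analyticity in $\gamma$. As before, $A>0$ on $[-1,1]$, the zeros $\lambda_j$ of $A$ are real, simple and outside $[-1,1]$, and \eqref{eq:Elambda} holds.

The function $f:=x(E-x)$ is even and bounded at $\infty$, and $|f(0)|=|\gamma|\leq1$. Since $G(z)=z\int\rho(y)(z^2-y^2)^{-1}\dd y$, equation \eqref{eq:Elambda} gives, for some $y_0\in(0,1)$,
\[
f(\lambda_j)=\frac{(\lambda_j^2-1)(\lambda_j^2+y_0^2)}{\lambda_j^2-y_0^2}-\lambda_j^2\in(-1,1).
\]
Expanding in partial fractions, we find for $|x|\leq1$ that
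\[
\frac{1\pm f(x)}{A(x)}=\frac{1\pm f(0)}{A(0)}+\sum_{\lambda_j>0}\frac{2\lambda_j(1\pm f(\lambda_j))}{|A'(\lambda_j)|}\left(\frac1{\lambda_j^2-x^2}-\frac1{\lambda_j^2}\right)\geq0.
\]
Moreover, $xA'\leq0$ on $[-1,1]$, because $A$ is even and concave there. Now \eqref{eq:closed3} follows from \eqref{eq:zeta} and $A(1)R(1)=1+f(1)+2\alpha$.

In \eqref{eq:Fprime}, a zero at the origin has $\zeta_k=0$ by symmetry. A pair $\pm x_k\neq0$ contributes
\[
\frac{4x\,\omega_k^2}{(x^2-x_k^2)^2}\left(\frac{x^2+3x_k^2}{x^2-x_k^2}-x_k\zeta_k\right),
\]
which by \eqref{eq:closed3} is positive for $x_n<x<1$. Lemma~\ref{lma:half} and the evenness of $F$ complete the proof.
\end{proof}

\section{Further examples}\label{sec:examples}

The following examples illustrate the scope of our criteria and their limits. For a weight on a subset of $(0,\infty)$, normalized at $0$, let $M_k$ be the quotient of the moments of orders $k+1$ and $k$. Then
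\begin{equation}\label{eq:deltaone}
\Delta_1(x)=\frac{x}{M_0a_1}\left(M_1-a_1+\frac{a_1-M_0}{M_0}\,x\right),\qquad a_1=M_1\frac{M_2-M_1}{M_1-M_0}.
\end{equation}

\begin{example}
The weights $x^\alpha\exp(-x^m)$, $m>0$, satisfy Tur\'an's inequality for all $\alpha>-1$ if and only if $1\leq m\leq2$. In this range, $x^{m-1}$ is a complete Bernstein function, so Theorem~\ref{thm:halfline} applies. This includes the half-range Hermite polynomials.

Conversely, $M_k=\Gamma(\frac{\alpha+k+2}m)/\Gamma(\frac{\alpha+k+1}m)$. As $\alpha\to\infty$, Stirling's series gives
\[
\frac{a_1}{M_1}=1+\frac{1/m-1}{\alpha}+O(\alpha^{-2}),\qquad\frac{a_1}{M_0}=1+\frac{2/m-1}{\alpha}+O(\alpha^{-2}).
\]
For large $\alpha$, \eqref{eq:deltaone} is thus negative for small $x>0$ if $m<1$, and for large $x$ if $m>2$.
\end{example}

\begin{example}
The weights $(1-x)^\alpha(1+x)^\beta e^{sx}$ satisfy Tur\'an's inequality for all $s\geq0$ if and only if $\beta\geq\max\{\alpha,0\}$. In view of Theorem~\ref{thm:jacobi}, we only have to exclude $\beta<0$. In the variable $t=1-x$, the weight is a multiple of
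\[
t^\alpha e^{-(s+\beta/2)t}\bigl(1-\beta t^2/8+O(t^3)\bigr)\qquad(t\to0).
\]
Watson's lemma gives $M_2-2M_1+M_0=-\beta/(2s^3)+O(s^{-4})$. So if $\beta<0$ and $s$ is large, then $a_1>M_1$, and $\Delta_1$ is negative near $x=1$. Hence Theorem~\ref{thm:jacobi} does not extend to any $\beta<0$.
\end{example}

\begin{example}
For $w(x)=2-x$, one has $P_1(-1)=-5/7$ and $P_2(-1)=15/23$, so $\Delta_1(-1)<0$. Here $\alpha=\beta=0$ and $\varphi\in\mathcal L$. Thus $\mathcal S$ cannot be replaced by $\mathcal L$ in Theorem~\ref{thm:jacobi}.
\end{example}

For general $\varphi\in\mathcal L$ and $\alpha,\beta\geq0$, Theorem~\ref{thm:max} still reduces Tur\'an's inequality to the log-concavity of $(|P_n(-1)|)_{n\in\mathbb N_0}$. We do not know a complete description of this property in terms of $\alpha$, $\beta$, $s$ and $\nu$.

\end{document}
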